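\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Main Theorem}

\newcommand\PG{\mathrm{PG}}
\newcommand\Q{\mathrm{Q}}
\newcommand\mO{\mathrm{O}}
\newcommand\fq{\mathbb{F}_q}
\newcommand\fqbar{\overline{\mathbb{F}}_q}

\title{On the classification of low-degree ovoids of $Q(4,q)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ovoid of the parabolic quadric $Q(4,q)$ can be described by a polynomial $f(X,Y)$ over $\fq$. Bartoli and Durante showed that if $f$ has degree $d$ and $q>6.3(d+1)^{13/3}$, then the ovoid is an elliptic quadric or a Kantor ovoid. We give a short proof of their theorem, which works under the weaker hypothesis $q\geq d^4$. It uses one family of plane curves, unique factorization of polynomials, and the Hasse--Weil bound.
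\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $q=p^h$ with $p$ prime, and write $\fq$ for the field of order $q$ and $\fqbar$ for its algebraic closure. As a model of the parabolic quadric $Q(4,q)$ of $\PG(4,q)$ we take
\[ \Q:\ X_0X_4+X_1X_3+X_2^2=0. \]

\begin{definition}
An \emph{ovoid} of $\Q$ is a set of points of $\Q$ that meets every line contained in $\Q$ exactly once.
\end{definition}

These sets correspond to the symplectic spreads of $\PG(3,q)$; see \cite{BZ}. After a collineation of $\Q$, every ovoid takes the form
\[
\mO_4(f)=\{(1,x,y,f(x,y),-y^2-xf(x,y)) : x,y\in\fq\}\cup\{(0,0,0,0,1)\},
\]
where $f\in\fq[X,Y]$ and $f(0,0)=0$. No line of $\Q$ contains two points of an ovoid, so the bilinear form of $\Q$ is nonzero on any two of them. Evaluating this form, we see that if $\mO_4(f)$ is an ovoid then
\begin{equation}\label{Eq:Ovoid}
(y_1-y_2)^2+(x_1-x_2)\big(f(x_1,y_1)-f(x_2,y_2)\big)\neq0
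\end{equation}
for all distinct $(x_1,y_1),(x_2,y_2)\in\fq^2$. This is the only property of ovoids that we use. For odd $p$ it is customary to assume that the coefficient of $Y$ in $f$ is zero, which can be arranged by completing the square in \eqref{Eq:Ovoid}.

Ovoids of $Q(4,q)$ have been classified only under extra hypotheses. For $q$ prime they are all elliptic quadrics \cite{BGS}. For $q$ odd and $f$ additive, partial classifications are given in \cite{BBL,Lav,LR}. For $f$ of small degree, Bartoli and Durante \cite{BD} proved the theorem below under the assumption $q>6.3(d+1)^{13/3}$. Since $6.3(d+1)^{13/3}>d^4$, our statement contains theirs.

\begin{theorem*}
Let $f(X,Y)=\sum_{i,j}a_{i,j}X^iY^j\in\fq[X,Y]$ have degree $d$, where $a_{0,0}=0$, and $a_{0,1}=0$ if $p>2$. Assume that $q\geq d^4$ and that $\mO_4(f)$ is an ovoid of $\Q$.
\begin{enumerate}
\item If $p=2$, then $f=a_{1,0}X+a_{0,1}Y$, and $\mO_4(f)$ is an elliptic quadric.
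\item If $p>2$, then $f=a_{p^j,0}X^{p^j}$ for some $j\geq0$, and $\mO_4(f)$ is an elliptic quadric $(j=0)$ or a Kantor ovoid $(j>0)$.
\end{enumerate}
\end{theorem*}

Table \ref{Table1} recalls the examples listed in \cite{BD}. In it $n$ denotes a non-square and $a$ an element of absolute trace $1$. The polynomials in the last four rows have degree greater than $\sqrt q$, so they lie outside the range of the theorem.

\begin{table}[ht]
\centering
\caption{The known examples.}\label{Table1}
\vspace{0.2cm}
\begin{tabular}{||l l l||}
\hline
Ovoid & $f(x,y)$ & Conditions\\
\hline\hline
Elliptic quadric & $-nx$ & $p>2$\\
Elliptic quadric & $ax+y$ & $p=2$\\
Kantor & $-nx^{p^j}$ & $p>2$, $0<j<h$\\
Penttila--Williams & $-x^9-y^{81}$ & $q=3^5$\\
Thas--Payne & $-nx-(x/n)^{q/9}-y^{q/3}$ & $p=3$, $h>2$\\
Ree--Tits slice & $-x^{2\sigma+3}-y^{\sigma}$ & $p=3$, $h>1$ odd, $\sigma^2=3q$\\
Tits & $x^{\sigma+1}+y^{\sigma}$ & $p=2$, $h>1$ odd, $\sigma^2=2q$\\
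\hline
\end{tabular}
\end{table}

The proof in \cite{BD}, the only earlier one we know of, regards the left-hand side of \eqref{Eq:Ovoid} as the equation of a hypersurface of $\PG(4,q)$. It finds an absolutely irreducible $\fq$-rational component through a case analysis of tangent cones and hyperplane sections, and then applies the explicit Lang--Weil estimate of Cafure and Matera \cite{CM}. The same method is applied to $Q^+(5,q)$ in \cite{BDG}.

We keep the overall plan of \cite{BD}: a rational component would have too many points, so one first restricts how $f$ depends on $Y$ and then studies a quadratic equation, separately for even and odd $p$. This use of point counts also appears in the work on hyperovals \cite{CS,HM}. That a component singled out by a Frobenius-invariant property is defined over $\fq$ is a standard observation; compare \cite[Lemma 2.1]{AMR}. Our step for $p=2$ rests on the usual degree obstruction for Artin--Schreier equations, variants of which occur in \cite{BD,BDG}. Our step for odd $p$ is a low-degree case of a theorem of Carlitz \cite{Carlitz}, and we prove it directly.

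The simplification comes from fixing $x_1$ and $y_2$ in \eqref{Eq:Ovoid}, that is, one coordinate of \emph{each} point. This leaves a plane curve whose leading coefficient in $y_1$ has degree one in $x_2$ whenever $f(x_1,Y)$ has degree at least two. That observation replaces the study of tangent cones and hyperplane sections in every characteristic. The same curves then finish the proof, which occupies Section \ref{Sec:Proof}.

\section{Proof of the main theorem}\label{Sec:Proof}

A polynomial is \emph{absolutely irreducible} if it is irreducible over $\fqbar$. The only result we quote is the Hasse--Weil bound for plane curves that may be singular.

\begin{theorem}[\cite{AP,LY}]\label{Th:Weil}
If an absolutely irreducible projective plane curve of degree $\delta$ is defined over $\fq$, then its number $N$ of $\fq$-rational points satisfies
\[ |N-(q+1)|\leq(\delta-1)(\delta-2)\sqrt q. \]
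\end{theorem}

Throughout this section $f$ satisfies the hypotheses of the Main Theorem. Until the final proof we also assume $d\geq2$. Put
\[ b=a_{0,1},\qquad g(X)=f(X,0), \]
and for $t\in\fq$ define
\[ F_t(X,Y)=Y^2+(t-X)\big(f(t,Y)-g(X)\big). \]
Then $\deg F_t\leq d+1$. Applying \eqref{Eq:Ovoid} to the pairs $(t,y)$ and $(x,0)$ shows that $(t,0)$ is the only zero of $F_t$ in $\fq^2$.

\begin{lemma}\label{Lemma:NoFactor}
No absolutely irreducible factor of $F_t$ lies in $\fq[X,Y]$.
\end{lemma}
\begin{proof}
Such a factor would define a curve of degree at most $d+1$, with at most $d+1$ points at infinity. By Theorem \ref{Th:Weil}, it would have at least
\[ q+1-d(d-1)\sqrt q-(d+1)=\sqrt q\,(\sqrt q-d^2)+d(\sqrt q-1) \]
zeros in $\fq^2$. This number exceeds $1$, because $\sqrt q\geq d^2\geq4$.
\end{proof}

\begin{proposition}\label{Prop:Linear}
We have $f(X,Y)=bY+g(X)$. In particular, $\deg g=d$.
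\end{proposition}
\begin{proof}
Suppose that, for some $t\in\fq$, the polynomial $f(t,Y)$ has degree $m\geq2$ and leading coefficient $c$. As a polynomial in $Y$, $F_t$ then has leading coefficient $c(t-X)$ if $m>2$, and $1+c(t-X)$ if $m=2$. Either way, this coefficient has degree one in $X$.

Write $F_t$ as a product of irreducible polynomials over $\fqbar$. Leading coefficients in $Y$ multiply, so exactly one factor $G$ has a non-constant leading coefficient. Scale $G$ so that one of its monomials has coefficient $1$. Raising the coefficients of all its monomials to the $q$-th power gives an irreducible factor of $F_t$ whose leading coefficient in $Y$ is again non-constant. This factor must be a scalar multiple of $G$, and by our scaling it equals $G$. Thus $G\in\fq[X,Y]$, contrary to Lemma \ref{Lemma:NoFactor}.

It follows that $f(x,y)=\beta(x)y+g(x)$ on $\fq^2$, where $\beta(x)=\sum_ia_{i,1}x^i$. For $x\neq0$, condition \eqref{Eq:Ovoid} at $(x,y)$ and $(0,y)$ gives
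\[ (\beta(x)-b)\,y+g(x)\neq0\qquad\text{for all }y\in\fq, \]
which forces $\beta(x)=b$. Also $\beta(0)=b$. So $f$ and $bY+g(X)$ agree on $\fq^2$. Both have degree less than $q$, hence they are equal.
\end{proof}

Consider now the polynomials $\varphi_t(X)=\big(g(X)-g(t)\big)/(X-t)$. By Proposition \ref{Prop:Linear},
\[ F_t=Y^2-b(X-t)Y+(X-t)^2\varphi_t(X). \]
This is a monic quadratic in $Y$, and it is reducible over $\fqbar$ by Lemma \ref{Lemma:NoFactor}. It therefore has a root $Y=R(X)$ in $\fqbar[X]$. Setting $X=t$ gives $R(t)=0$, so $R=(X-t)T_t$ with $T_t\in\fqbar[X]$. Cancelling $(X-t)^2$, we obtain
\begin{equation}\label{Eq:T}
\varphi_t=bT_t-T_t^2\qquad\text{for every }t\in\fq.
\end{equation}

\begin{proposition}\label{Prop:Even}
The case $p=2$, $d\geq2$ does not occur.
\end{proposition}
\begin{proof}
Let $p=2$. The map $T\mapsto T^2+bT$ on $\fqbar[X]$ is additive, and every nonzero polynomial in its image has even degree. By \eqref{Eq:T}, the image contains $\varphi_0$ and $\varphi_0+\varphi_1$. But
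\[ \varphi_t=a_{d,0}X^{d-1}+(a_{d-1,0}+ta_{d,0})X^{d-2}+\cdots,\qquad a_{d,0}\neq0, \]
so these two polynomials have degrees $d-1$ and $d-2$, one of which is odd.
\end{proof}

\begin{proposition}\label{Prop:Odd}
If $p>2$, then $f=a_{p^j,0}X^{p^j}$ for some $j$.
\end{proposition}
\begin{proof}
Here $b=0$ and $f=g$. Write $g=u^{p^j}$, where $u\in\fq[X]$ has nonzero derivative $u'$. The polynomial $u$ takes at least $q/d>d$ values on $\fq$, while $u'$ has fewer than $d$ roots in $\fqbar$. Choose $t\in\fq$ such that $u(t)$ is not the value of $u$ at any root of $u'$. Then all roots of $u(X)-u(t)$ are simple. By \eqref{Eq:T},
\[ \big(u(X)-u(t)\big)^{p^j}=-(X-t)\,T_t^2. \]
A root other than $t$ would have odd multiplicity $p^j$ on the left and even multiplicity on the right. So $t$ is the only root, and $\deg u=1$. Since $u(0)=0$, the claim follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
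By \eqref{Eq:Ovoid}, $f$ is not constant. If $d=1$, then $f$ has the stated form by our normalization. If $d\geq2$, this form is given by Propositions \ref{Prop:Even} and \ref{Prop:Odd}. It remains to identify the ovoids.

If $d=1$, then $\mO_4(f)$ lies in the hyperplane $X_3=a_{1,0}X_1+a_{0,1}X_2$, which meets $\Q$ in the quadric
\[ X_0X_4+\big(a_{1,0}X_1^2+a_{0,1}X_1X_2+X_2^2\big)=0. \]
By \eqref{Eq:Ovoid} with $(x_2,y_2)=(0,0)$, the binary form in parentheses has no nontrivial zero over $\fq$. So this quadric is elliptic, and its $q^2+1$ points are those of $\mO_4(f)$.

If $d=p^j>1$, then \eqref{Eq:Ovoid} at $(1,y)$ and $(0,0)$ shows that $n=-a_{p^j,0}$ is a non-square. As $p^j<q$, we have $0<j<h$, and $f=-nX^{p^j}$ defines a Kantor ovoid \cite{Kantor}.
\end{proof}

For the ovoids that do occur, one can see directly how the curves avoid having further rational points. If $p>2$ and $f=-nX^{p^j}$, then $F_t=Y^2-n(X-t)^{p^j+1}$ splits into the factors $Y\pm\sqrt n\,(X-t)^{(p^j+1)/2}$. They are conjugate over $\mathbb{F}_{q^2}$, and their only common zero is $(t,0)$. If $p=2$ and $f=aX+Y$, then $F_t=0$ is a pair of conjugate lines through $(t,0)$.

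\begin{thebibliography}{99}

\bibitem{AMR} Y. Aubry, G. McGuire, F. Rodier, A few more functions that are not APN infinitely often, in: \emph{Finite Fields: Theory and Applications}, Contemp. Math. 518, Amer. Math. Soc., 2010, 23--31.

\bibitem{AP} Y. Aubry, M. Perret, A Weil theorem for singular curves, in: \emph{Arithmetic, Geometry and Coding Theory (Luminy, 1993)}, de Gruyter, 1996, 1--7.

\bibitem{BBL} S. Ball, A. Blokhuis, M. Lavrauw, On the classification of semifield flocks, \emph{Adv. Math.} 180 (2003), 104--111.

\bibitem{BGS} S. Ball, P. Govaerts, L. Storme, On ovoids of parabolic quadrics, \emph{Des. Codes Cryptogr.} 38 (2006), 131--145.

\bibitem{BZ} S. Ball, M. E. Zieve, Symplectic spreads and permutation polynomials, in: \emph{Finite Fields and Applications}, Lecture Notes in Comput. Sci. 2948, Springer, 2004, 79--88.

\bibitem{BD} D. Bartoli, N. Durante, On the classification of low-degree ovoids of $Q(4,q)$, \emph{Combinatorica} 42 (2022), Suppl. 1, 953--969; arXiv:2203.14687.

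\bibitem{BDG} D. Bartoli, N. Durante, G. G. Grimaldi, On the classification of low-degree ovoids of $Q^+(5,q)$, arXiv:2310.18470.

\bibitem{CM} A. Cafure, G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12 (2006), 155--185.

\bibitem{Carlitz} L. Carlitz, A theorem on permutations in a finite field, \emph{Proc. Amer. Math. Soc.} 11 (1960), 456--459; erratum, ibid., 999--1000.

\bibitem{CS} F. Caullery, K.-U. Schmidt, On the classification of hyperovals, \emph{Adv. Math.} 283 (2015), 195--203.

\bibitem{HM} F. Hernando, G. McGuire, Proof of a conjecture of Segre and Bartocci on monomial hyperovals in projective planes, \emph{Des. Codes Cryptogr.} 65 (2012), 275--289.

\bibitem{Kantor} W. M. Kantor, Ovoids and translation planes, \emph{Canad. J. Math.} 34 (1982), 1195--1207.

\bibitem{Lav} M. Lavrauw, Sublines of prime order contained in the set of internal points of a conic, \emph{Des. Codes Cryptogr.} 38 (2006), 113--123.

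\bibitem{LR} M. Lavrauw, M. Rodgers, Classification of 8-dimensional rank two commutative semifields, arXiv:1606.06151.

\bibitem{LY} D. B. Leep, C. C. Yeomans, The number of points on a singular curve over a finite field, \emph{Arch. Math.} 63 (1994), 420--426.

\end{thebibliography}

\end{document}
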